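\documentclass[pra,onecolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\av}[1]{[\![ #1 ]\!]}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vz}{\widehat{\mathbf{z}}}
\newcommand{\vt}{\boldsymbol{\tau}}
\newcommand{\val}{\boldsymbol{\alpha}}
\newcommand{\vd}{\boldsymbol{\delta}}
\newcommand{\vze}{\boldsymbol{\zeta}}
\newcommand{\vph}{\boldsymbol{\phi}}

\begin{document}

\title{Sound mode of a narrow-band Hubbard superfluid beyond Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

We determine the Goldstone mode of the attractive Hubbard model when an isolated group of narrow bands with uniform sublattice weights is partially filled. The dimension and the number of sublattices are arbitrary, and we use neither a mean-field approximation nor a band projection. When the attraction $U$ is large compared with the root-mean-square bandwidth $w$ and small compared with the band gap, we prove that the response of the many-body ground state to a slowly varying probe converges to an easy-plane Landau-Lifshitz dynamics, whose coefficients we compute. A weak probe excites a single mode, with squared velocity $4\nu(1-\nu)(G/r)(4w^2+KU^3/N)$. Here $\nu$ is the filling, $r$ and $N$ count the narrow bands and the sublattices, $G$ is the minimal quantum metric, and $K>0$ is an explicit constant generated by the remote bands. The velocity in a flat band is thus of order $U^{3/2}$, whereas Gaussian pairing fluctuations give order $U$ and the projected model gives zero.

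\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A flat band can support a superfluid (SF) because the quantum metric of its Bloch states gives the pairs a finite mass~\cite{peotta15,torma18}. The relevant metric is the one minimized over the orbital positions~\cite{huhtinen22,tam24}. Iskin extended this connection to the collective excitations~\cite{iskin20}. From the Gaussian action for the pairing field on two sublattices, he found a geometric term in the Goldstone velocity, and proposed that it dominates in a narrow or flat band. The resulting velocity is of order $U$. The Gaussian analysis has since been carried to more sublattices~\cite{iskin24}, and its static part to nonuniform pairing~\cite{kalkan26}.

The model projected onto a flat band gives a different answer. With uniform pairing, it has BCS ground states, a pseudospin SU(2) symmetry and an infinite compressibility~\cite{tovmasyan16}. Its Goldstone mode is quadratic~\cite{herzog22}, and the same is found when density fluctuations are added to the Gaussian action~\cite{liu26}. Its stiffness~\cite{herzog26,wu26} and dynamical structure factor~\cite{herzog26} are now known exactly. These solutions rest on the SU(2) symmetry, which is broken by the remote bands and by a finite bandwidth. Tovmasyan \textit{et al.} showed for the Creutz ladder that the second-order energy restores a finite compressibility~\cite{tovmasyan16}. Hofmann, Berg and Chowdhury described the broken symmetry by a sigma model with a weak anisotropy, whose size they estimated~\cite{hofmann20}. The physical picture used here is theirs. However, we know of no controlled calculation of the sound velocity in the full model.

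Here we give one, starting from the many-body Schr\"odinger equation. For $w \ll U \ll E_g$, where $E_g$ is the band gap, we find $\omega_{\mathbf q}^2 \simeq \sum_{\mu\nu} c^2_{\mu\nu} q_\mu q_\nu$ at small momenta, with
\begin{align}
c^2_{\mu\nu} = \frac{4\nu(1-\nu)}{r}\, G_{\mu\nu} \left( 4w^2 + \frac{K U^3}{N} \right).
\label{eqn:main}
\end{align}
The one-particle quantities $G$ and $K$ are defined in Eqs.~(\ref{eqn:G}) and~(\ref{eqn:K}). We also obtain the crossover to the quadratic mode, the spectral weight and the nonlinear response. The mode is defined through the real-time response to a probe. The narrow-band, weak-coupling limit is taken first, uniformly in the volume. The probe amplitude is then sent to zero, and finally so is the field that pins the phase.

Section~\ref{sec:eha} contains the proof and a comparison with earlier works. In Sec.~\ref{sec:gi}, we factor Eq.~(\ref{eqn:main}) into a stiffness and an inverse compressibility, and discuss the geometry behind each. Section~\ref{sec:conc} summarizes the result and its limits.

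\section{Effective-Hamiltonian Approach}
\label{sec:eha}

We first show that states of low energy are locally mixtures of BCS states. We then compute the energy that the remote bands and the dispersion assign to these states, and finally control the time evolution by an energy estimate.

\subsection{Hamiltonian}
\label{sec:ham}

Let $i$ label the sites of a $d$-dimensional lattice with $N$ sublattices. A prime on a sum restricts $i$ to one unit cell, and $\mathrm{tr}'$ is the trace per cell. The hopping matrix is $h=h_0+\xi$, where both terms are Hermitian, translation invariant and exponentially decaying. The matrix $h_0$ has $r$ flat bands at zero energy, with projector $P$. Its other, remote, bands lie above $E_g>0$ or below $-E_g$, with projectors $Q_+$ and $Q_-$. The term $\xi=P\xi P$ is the dispersion of the narrow bands, and $w^2=\mathrm{tr}'\xi^2/r$. Any isolated group of bands can be written in this way, including a topological one.

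We make two assumptions. The first is uniformity,
\begin{align}
P_{ii}=\rho=r/N, \qquad (Q_\pm)_{ii}=\rho_\pm, \qquad \xi_{ii}=0 \qquad \text{for all } i .
\label{eqn:unif}
\end{align}
It holds whenever the sublattices are related by symmetry and energies are measured from the mean of the narrow bands. The second is that the graph with edges $P_{ij}\neq0$ is connected.

The Hubbard model does not depend on where the sublattices sit within the cell. We choose the positions $x_i$ that minimize
\begin{align}
G_{\mu\nu}=\frac12{\sum_i}'\sum_j |P_{ij}|^2 (x_i-x_j)_\mu (x_i-x_j)_\nu ,
\qquad\text{so that}\qquad \sum_j |P_{ij}|^2(x_j-x_i)=0 .
\label{eqn:G}
\end{align}
Then $G$ is the minimal value of the Brillouin-zone average of $\frac12\mathrm{tr}(\partial_\mu P_{\mathbf k}\partial_\nu P_{\mathbf k})$~\cite{huhtinen22,tam24}. It is positive definite by connectivity.

With the Nambu spinor $\psi_i=(c_{i\uparrow},c_{i\downarrow}^\dagger)^{\mathrm T}$ and the Pauli matrices $\vt$, the Hamiltonian is
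\begin{align}
H=\sum_{ij}\big(h_{ij}c^\dagger_{i\uparrow}c_{j\uparrow}+h^*_{ij}c^\dagger_{i\downarrow}c_{j\downarrow}\big)
-U\sum_i n_{i\uparrow}n_{i\downarrow}-\mu_0\widehat N
-U\epsilon^2\sum_i \vb(\epsilon x_i,U\epsilon^2t)\cdot\psi_i^\dagger\vt\psi_i .
\label{eqn:ham}
\end{align}
The field $\vb$ is a smooth function of the slow variables $X=\epsilon x$ and $T=U\epsilon^2t\in[0,T_*]$. Its $z$ component is a potential, and the other two form a pairing field. We set $\mu_0=-U(\rho/2+\rho_-)+U^2\mu_2$, where the constant $\mu_2$ is fixed in Sec.~\ref{sec:rb}. The limit of interest is
\begin{align}
\epsilon\to0,\qquad U>0,\qquad U/\epsilon^2\to u\in[0,\infty),\qquad \xi=U\epsilon\,\widehat\xi ,
\label{eqn:limit}
\end{align}
with $h_0$ and $\widehat\xi$ fixed. We write $w=U\epsilon\widehat w$. A flat band corresponds to $\widehat\xi=0$, and a dispersion that outweighs the remote bands to $u=0$.

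All slow fields have a fixed period of $\ell$ cells in $X$, and $\int$ without a measure denotes the average over a period. We take $1/\epsilon$ to be an integer, and work on a torus of $N_c=L^d$ cells, with $L$ any multiple of $\ell/\epsilon$. Constants $C$ and errors $o(1)$ are uniform in $L$ and $T$. The kernels on the torus are periodizations of exponentially decaying ones, so identities that use Eq.~(\ref{eqn:unif}) or position differences hold there up to $O(\ee^{-cL})$. These errors are multiplied only by powers of $1/\epsilon\le L$, and we omit them.

\subsection{BCS states}
\label{sec:bcs}

We split $c_{i\sigma}=a_{i\sigma}+e_{i\sigma}+l_{i\sigma}$ into its narrow, upper and lower band parts. The operators $e^\dagger$ and $l$ create remote excitations, whose number is $N_r=\sum_i n_i^r$ with $n_i^r=\sum_\sigma(e^\dagger_{i\sigma}e_{i\sigma}+l_{i\sigma}l^\dagger_{i\sigma})$. Let $\dG(O)=\psi^\dagger O\psi$, $|p_i\rangle=P|i\rangle$, $\pi_i=|p_i\rangle\langle p_i|$ and $\bar n_{i\sigma}=a_{i\sigma}^\dagger a_{i\sigma}$, and define
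\begin{align}
M_i=\bar n_{i\uparrow}-\bar n_{i\downarrow}=\dG(\pi_i\otimes1)-\rho .
\end{align}
For a unit vector $\vm$, let $\chi_\vm$ be the unit spinor with $\vm\cdot\vt\,\chi_\vm=\chi_\vm$. The BCS state $|\vm\rangle$ has no remote excitations, and in the narrow bands the $\psi$ fermions fill all the states with spinor $\chi_\vm$. Its filling is $(1+m_z)/2$, and $M_i|\vm\rangle=0$.

We call $O=\sum_R O_R(\epsilon R,T)$ an \textit{extensive operator} if $O_R(X,T)$ is the translate to cell $R$ of an even polynomial in the fermions, with exponentially decaying coefficients that are smooth in $(X,T)$. Its \textit{symbol} is $\langle\vm|O_0(X,T)|\vm\rangle/r$, evaluated on the infinite lattice. For instance,
\begin{align}
S(\vf)=\sum_i\dG\big(\pi_i\otimes\vf(\epsilon x_i)\cdot\vt\big)
\end{align}
has the symbol $\vf\cdot\vm$. For a normalized state $\Phi$ we write $\langle O\rangle=\langle\Phi|O|\Phi\rangle/(rN_c)$.

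\medskip\noindent\textbf{Lemma 1.} \textit{Suppose that $\langle N_r\rangle$ and $\langle\sum_iM_i^2\rangle$ are $o(1)$. If a Hermitian extensive operator $O$ has a nonnegative symbol, then $\langle O\rangle\ge-o(1)$.}

\medskip\noindent\textit{Proof.} We begin with an infinite-volume form of Mielke's criterion for flat-band ferromagnets~\cite{mielke93}. Consider a state of the infinite lattice in which all $M_i^2$ and $n_i^r$ have zero expectation, and represent it by a vector $\Omega$. The finite-rank operators $O$ on the range of $P$ for which $[\dG(O\otimes1)-\mathrm{tr}\,O]\Omega=0$ form a complex Lie algebra that contains every $\pi_i$. We have
\begin{align*}
[\pi_i,[\pi_i,\pi_j]]+\rho[\pi_i,\pi_j]&=2\rho P_{ij}|p_i\rangle\langle p_j|-2|P_{ij}|^2\pi_i,\\
\big[\,|p_i\rangle\langle p_j|,\,|p_j\rangle\langle p_k|\,\big]&=\rho|p_i\rangle\langle p_k|-P_{ki}\pi_j .
\end{align*}
By the first identity the algebra contains $|p_i\rangle\langle p_j|$ when $P_{ij}\ne0$. By the second identity and connectivity, it does so for all $i$ and $j$. By continuity it contains every finite-rank operator.

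Now take an orthonormal basis of the range of $P$, and let $E_{kk'}=\dG(|k\rangle\langle k'|\otimes1)$. Since $E_{kk}\Omega=\Omega$, each orbital holds one $\psi$ fermion, i.e., one pseudospin. For $k\ne k'$ we have $E_{kk'}\Omega=0$, and $1-E_{k'k}E_{kk'}$ acts as the exchange of the two pseudospins. Hence every exchange leaves $\Omega$ invariant. By the quantum de Finetti theorem, a permutation-invariant state of infinitely many spins is a mixture of product states $\varrho^{\otimes\infty}$~\cite{hudson76}. The exchange has expectation $\mathrm{tr}\varrho^2$ in such a state, so almost every $\varrho$ is pure. Monomials that change the occupation of an orbital have zero expectation, as do those that contain normal-ordered remote operators. Our state is therefore a mixture of the states $|\vm\rangle$.

It follows that for every $\gamma>0$ there is a $k$ such that
\begin{align*}
O_0(X,T)\ge-\gamma-k\sum_{|x_i|\le k}(M_i^2+n_i^r)\qquad\text{for all }X,T .
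\end{align*}
Otherwise, states and points $(X,T)$ violating this for $k=1,2,\dots$ would have a weak limit point. The limiting state would be a mixture of BCS states in which $O_0$ has expectation at most $-\gamma$, contrary to the hypothesis. Truncating the operators to a large box transfers the inequality to every large torus, with $2\gamma$ in place of $\gamma$. Averaging it over the cells gives $\langle O\rangle\ge-2\gamma-o(1)$, and $\gamma$ is arbitrary. $\square$

\medskip
For such states, we write $\av{\varphi}$ for the expectation of an extensive operator with symbol $\varphi(X,T,\vm)$. Up to $o(1)$, this is independent of the operator chosen, is linear and monotone in $\varphi$, and equals $\int\varphi$ when $\varphi$ does not depend on $\vm$.

\subsection{Remote bands}
\label{sec:rb}

From now on we drop additive c-numbers from the Hamiltonian. The kinetic energy due to $h_0$ is then $H_0\ge E_gN_r$, with $H_0|\vm\rangle=0$. Normal ordering the remote operators, and using $\bar n_{i\sigma}^2=\rho\bar n_{i\sigma}$, gives
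\begin{align}
-\sum_in_{i\uparrow}n_{i\downarrow}+(\rho/2+\rho_-)\widehat N=\frac12\sum_iM_i^2+V_c+V_c^\dagger+V_d .
\end{align}
The terms of $V_c$ create remote excitations and annihilate none. Each term of $V_d$ contains both a remote creator and a remote annihilator, so $|\langle V_d\rangle|\le C\langle N_r\rangle$ by the Cauchy-Schwarz inequality.

We remove $V_c$ by a Schrieffer-Wolff transformation, as in Ref.~\cite{tovmasyan16}. Let
\begin{align}
A=A_c-A_c^\dagger,\qquad A_c=\int_0^\infty \!ds\;\ee^{-sH_0}V_c\,\ee^{sH_0},\qquad g^\pm(s)=\ee^{-s|h_0|}Q_\pm .
\end{align}
The gap and the analyticity of $h_0$ in momentum give $|g^\pm_{ij}(s)|\le C\ee^{-c(s+|x_i-x_j|)}$. Hence $A$ is an extensive operator of degree at most four, and $[H_0,A]=V_c+V_c^\dagger$. The state $\Phi=\ee^{UA}\Psi$, where $\Psi$ is the physical state, obeys $\ii\partial_T\Phi=\mathcal H\Phi$ with
\begin{align}
\mathcal H=\frac{\ee^{UA}H\ee^{-UA}}{U\epsilon^2}
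&=\frac{H_0+UV_d}{U\epsilon^2}+\frac1{2\epsilon^2}\sum_iM_i^2+\frac1\epsilon\dG(\widehat\xi\otimes\tau_z)
+\frac U{\epsilon^2}H_2-\sum_i\vb\cdot\psi_i^\dagger\vt\psi_i+\mathcal R,
\label{eqn:SW}\\
H_2&=\Big[A,\;\frac12\sum_iM_i^2+V_d+\frac12(V_c+V_c^\dagger)\Big]-\mu_2\widehat N .
\end{align}

To bound the remainder $\mathcal R$, measure a polynomial in the fermions by the sum of the absolute values of its coefficients. For a polynomial of degree $p$, a commutator with $A$ multiplies this sum by at most $Cp$ and raises the degree by at most two. A commutator with a bilinear extensive operator $F$ multiplies it by at most $Cp$. Thus, for any extensive $O$, the $k$th term in the series for $\ee^{UA}O\ee^{-UA}$ has norm at most $C^{k+1}U^kN_c$, and so does its commutator with $F$. The largest terms in $\mathcal R$ carry the factors $U/\epsilon$, $U^2/\epsilon^2$ and $U$, so
\begin{align}
\|\mathcal R\|+\|[\mathcal R,F]\|\le C\epsilon N_c .
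\label{eqn:rem}
\end{align}

\medskip\noindent\textbf{Lemma 2.} \textit{For a suitable constant $\mu_2$, the symbol of $H_2$ is $Km_z^2/(4r)$ plus a constant, where}
\begin{align}
K={\sum_i}'\sum_j\big(\rho^2-|P_{ij}|^2\big)\int_0^\infty\!ds\,\big|g^+_{ij}(s)-g^-_{ij}(s)\big|^2 .
\label{eqn:K}
\end{align}

\noindent\textit{Proof.} Both $M_i$ and $V_d$ annihilate $|\vm\rangle$, so the commutator in $H_2$ has the expectation $-\int_0^\infty ds\,\langle\vm|V_c^\dagger\ee^{-sH_0}V_c|\vm\rangle$. The vector $-V_c|\vm\rangle$ is the part with remote excitations of
\begin{align*}
\sum_i\prod_\sigma\big(\bar n_{i\sigma}+\rho_-+e^\dagger_{i\sigma}a_{i\sigma}+a^\dagger_{i\sigma}l_{i\sigma}+e^\dagger_{i\sigma}l_{i\sigma}\big)|\vm\rangle .
\end{align*}
Each of the last three bilinears sums to zero over $i$, because different bands are orthogonal. Hence $\rho_-$ drops out. Terms that differ in the number of remote particles or holes of either spin contribute separately. We sort them by the total number, and write $\nu=(1+m_z)/2$ in this proof.

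The terms with one excitation are $(e^\dagger_{i\sigma}a_{i\sigma}+a^\dagger_{i\sigma}l_{i\sigma})\bar n_{i,-\sigma}|\vm\rangle$. Since $M_i|\vm\rangle=0$, we may replace $\bar n_{i,-\sigma}$ by $\bar n_{i\sigma}$. This leaves $\rho\,e^\dagger_{i\sigma}a_{i\sigma}|\vm\rangle$, which sums to zero.

Among the terms with two excitations, those containing $a^\dagger_{i\sigma}a_{i,-\sigma}$ vanish, because the orbital $p_i$ is either empty or doubly occupied in $|\vm\rangle$. The others create two particles, two holes, or a particle and a hole of the same spin. By Wick's theorem, these three processes contribute to $\langle\vm|V_c^\dagger\ee^{-sH_0}V_c|\vm\rangle$ the sum over $i$ and $j$ of
\begin{align*}
&|g^+_{ij}|^2\big[\rho^2\nu(1-\nu)+\nu^2|P_{ij}|^2\big]
+|g^-_{ij}|^2\big[\rho^2\nu(1-\nu)+(1-\nu)^2|P_{ij}|^2\big]\\
&\qquad+2\,\mathrm{Re}\big(g^+_{ij}g^{-*}_{ij}\big)\big[\rho^2\nu^2+\nu(1-\nu)|P_{ij}|^2\big].
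\end{align*}
The coefficient of $\nu^2$ is $-(\rho^2-|P_{ij}|^2)|g^+_{ij}-g^-_{ij}|^2$.

The four terms with three excitations have different remote contents, and each contains a single $a$ or $a^\dagger$. Their contributions are therefore proportional to $\nu$ or to $1-\nu$. The term with four excitations gives a constant. The energy per cell is thus $K\nu^2$ plus an affine function of $\nu$. Since $\widehat N$ has the symbol $m_z$ plus a constant, $\mu_2$ can be chosen to cancel the term linear in $m_z$. $\square$

\subsection{Narrow-band dispersion}
\label{sec:nbd}

In this subsection and the next, we use linear coordinates in which $G_{\mu\nu}/N=\delta_{\mu\nu}$, and sum over repeated spatial indices. The dispersion can be treated as one more direction, labeled $0$. For $\kappa=0,1,\dots,d$ and a complex vector $\val$, define
\begin{align}
|y_i^0\rangle=\widehat\xi|p_i\rangle/\rho,\qquad |y_i^\mu\rangle=P(x-x_i)_\mu|p_i\rangle,\qquad
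j_i^\kappa=|p_i\rangle\langle y_i^\kappa|-|y_i^\kappa\rangle\langle p_i|,\qquad
J_i^\kappa(\val)=\dG(j_i^\kappa\otimes\val\cdot\vt).
\end{align}
A field $\val(X)$ in $J_i^\kappa$ is evaluated at $\epsilon x_i$. For real $\val$, the operator $J_i^\kappa$ is anti-Hermitian. Equations~(\ref{eqn:unif}) and~(\ref{eqn:G}) say that $\langle p_i|y_i^\kappa\rangle=0$, and so
\begin{align}
[\pi_i,j_i^\kappa]=\rho\big(|p_i\rangle\langle y_i^\kappa|+|y_i^\kappa\rangle\langle p_i|\big),\qquad
\mathrm{tr}\big(j_i^{\kappa\dagger}j_i^{\kappa'}\big)=2\rho\,\mathrm{Re}\langle y_i^\kappa|y_i^{\kappa'}\rangle .
\label{eqn:jid}
\end{align}
We have $|y_i^\mu\rangle=PY_\mu|i\rangle$, where $Y_\mu=[x_\mu,P]$ only connects the range of $P$ to its complement. It follows that $\sum_i'\mathrm{Re}\langle y_i^\kappa|y_i^{\kappa'}\rangle$ equals $G_{\mu\nu}$ for two spatial indices, $r\widehat w^2/\rho^2$ for two zero indices, and zero for mixed ones. Since $j_i^\kappa$ is traceless, Wick's theorem shows that $\sum_iJ_i^{\kappa\dagger}J_i^{\kappa'}$ has zero symbol for $\kappa\ne\kappa'$, whatever the arguments. It also shows that
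\begin{align}
\tfrac12\sum_iJ_i^\kappa(\val)^\dagger J_i^\kappa(\val)\quad\text{has the symbol}\quad s_\kappa\Theta_\vm(\val),\qquad s_\mu=1,\quad s_0=\widehat w^2/\rho ,
\label{eqn:gram}
\end{align}
where $\Theta_\vm(\val)=|\chi_{-\vm}^\dagger\,\val\cdot\vt\,\chi_\vm|^2$. For real $\va$ and $\va'$, with $\va_\perp$ the part of $\va$ orthogonal to $\vm$,
\begin{align}
\Theta_\vm(\va+\ii\va')=|\va_\perp+\vm\times\va'|^2\le|\va+\vm\times\va'|^2 .
\label{eqn:theta}
\end{align}

Equation~(\ref{eqn:jid}) gives $\sum_i[M_i,J_i^0(\vz)]=2\,\dG(\widehat\xi\otimes\tau_z)$, so we can complete the square in Eq.~(\ref{eqn:SW}):
\begin{align}
\mathcal H=\frac{H_0+UV_d}{U\epsilon^2}+\frac1{2\epsilon^2}\sum_iD_i^\dagger D_i+\widehat W+\mathcal R,\qquad D_i=M_i+\epsilon J_i^0(\vz).
\label{eqn:Heff}
\end{align}
Here $\widehat W$ collects $UH_2/\epsilon^2$, the field term and $-\frac12\sum_iJ_i^0(\vz)^\dagger J_i^0(\vz)$. By Lemma 2 and Eq.~(\ref{eqn:gram}), its symbol tends to
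\begin{align}
W(\vm)=\frac\Lambda4m_z^2-\vb\cdot\vm,\qquad \Lambda=\frac{uK}r+\frac{4\widehat w^2}\rho .
\label{eqn:W}
\end{align}
Note that $\Lambda\ge0$, because $|P_{ij}|\le\rho$.

We can now specify the initial state. Fix a filling $\nu\in(0,1)$ and a pinning strength $\eta>0$, and let
\begin{align}
\vn_0=\big(2\sqrt{\nu(1-\nu)},\,0,\,2\nu-1\big),\qquad \vb(X,0)=\vb_0=\eta\vn_0+\tfrac12\Lambda n_{0z}\vz .
\label{eqn:b0}
\end{align}
The system starts in any ground state of $H$ at $T=0$. At that time,
\begin{align}
W(\vm)-W(\vn_0)=\tfrac14\Lambda(m_z-n_{0z})^2+\eta(1-\vn_0\cdot\vm).
\label{eqn:pin}
\end{align}
To bound the ground-state energy, use the trial state $\exp[-\ii\epsilon\,\dG(\widehat\xi\otimes\va\cdot\vt)/\rho]\,|\vn_0\rangle$ with $\va=\vz\times\vn_0$. It has no remote excitations. Conjugation by the exponential turns $D_i$ into $M_i+\epsilon J_i^0(\vz-\ii\va)+O(\epsilon^2)$. The first two terms annihilate $|\vn_0\rangle$, since $\Theta_{\vn_0}(\vz-\ii\va)=0$. Hence
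\begin{align}
\langle\mathcal H\rangle_{T=0}\le W(\vn_0)+o(1).
\label{eqn:E0}
\end{align}
The energy changes only through $\vb$, so $\langle\mathcal H\rangle\le C$ on $[0,T_*]$. For small $U$, the first term of Eq.~(\ref{eqn:Heff}) is at least $E_gN_r/(2U\epsilon^2)$. Therefore
\begin{align}
\langle N_r\rangle\le CU\epsilon^2,\qquad \mathcal K\equiv\frac1{2\epsilon^2}\Big\langle\sum_iD_i^\dagger D_i\Big\rangle\le C,\qquad \Big\langle\sum_iM_i^2\Big\rangle\le C\epsilon^2 ,
\label{eqn:apriori}
\end{align}
and Lemma 1 applies to $\Phi(T)$ at all times.

\subsection{Pseudospin dynamics}
\label{sec:pd}

We compare $\Phi(T)$ with an arbitrary smooth periodic field of unit vectors $\vn(X,T)$ that starts from $\vn_0$. The method is that of relative entropy or modulated energy~\cite{yau91,brenier00}. It is also used to prove weak-strong uniqueness for the classical Landau-Lifshitz-Gilbert equation~\cite{dumas14,difratta20}. Define
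\begin{align}
E[\vn]=\int\Big(\tfrac14|\nabla\vn|^2+W(\vn)\Big),\qquad
\mathcal L\vn=-\tfrac12\nabla^2\vn+\tfrac12\Lambda n_z\vz,\qquad
\vB=\mathcal L\vn-\vb,\qquad
\mathbf R=\partial_T\vn-2\vB\times\vn .
\end{align}
Thus $\vB=\delta E/\delta\vn$, and $\mathbf R$ is the residual of the Landau-Lifshitz equation. With $\vd=\vm-\vn$, the distance between the two evolutions is measured by
\begin{align}
\mathcal N=\av{1-\vn\cdot\vm}=\tfrac12\av{|\vd|^2},\qquad
\mathcal K_{\rm rel}=\mathcal K+\tfrac12\av{\nabla^2\vn\cdot\vm}+\tfrac14\int|\nabla\vn|^2 .
\end{align}
For a smooth real periodic field $\vf(X,T)$, we follow the observable
\begin{align}
F=S(\vf)+\frac\epsilon{2\rho}\sum_i\dG\big(\{\pi_i,\widehat\xi\}\otimes\vf_1(\epsilon x_i)\cdot\vt\big),\qquad \vf_1=2(\vz\times\vf)\times\vn .
\end{align}
The second term is small, so $\langle F\rangle=\av{\vf\cdot\vm}+o(1)$. Its role is to compensate the large torque exerted by the dispersion.

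\medskip\noindent\textbf{Lemma 3.} \textit{We have $\mathcal K_{\rm rel}\ge-o(1)$, and}
\begin{align}
\Big|\frac{d\langle F\rangle}{dT}-\av{\partial_T\vf\cdot\vm}-2\!\int\!\vf\cdot(\vB\times\vn)-2\av{\big(\mathcal L(\vn\times\vf)+\vf\times\vB\big)\cdot\vd}\Big|
\le C(\mathcal K_{\rm rel}+\mathcal N)+o(1).
\label{eqn:lem3}
\end{align}

\noindent\textit{Proof.} Let $z_\kappa(\val)=\epsilon^{-1}\langle\sum_iD_i^\dagger J_i^\kappa(\val)\rangle$, which is complex linear in $\val$. The equation of motion involves its imaginary part. We compute its real part, and relate the two by positivity.

(i) \textit{Equation of motion.} The operator $F$ commutes with all remote operators. Hence $[H_0,F]=0$, and $|\langle[V_d,F]\rangle|/\epsilon^2\le C\langle N_r\rangle/\epsilon^2=o(1)$. The remainder $\mathcal R$ is negligible by Eq.~(\ref{eqn:rem}). In the commutator with a local term of $\widehat W$, we may freeze $\vf$ and omit $\vf_1$, with an error $O(\epsilon)$. For constant $\vf$, the operator $S(\vf)$ rotates $\vm$ at the rate $2\vf\times\vm$. Thus $\langle\ii[\widehat W,F]\rangle=2\av{\vf\cdot(\nabla_\vm W\times\vm)}+o(1)$. Finally, expanding $\vf$ and $\vf_1$ about $\epsilon x_i$ gives
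\begin{align*}
[D_i,F]=\epsilon J_i^\mu(\partial_\mu\vf)+\epsilon J_i^0(\vze)+O(\epsilon^2),\qquad \vze=\vf_1+2\ii\,\vz\times\vf .
\end{align*}
We use $\frac\ii2\langle[D_i^\dagger D_i,F]\rangle=-\mathrm{Im}\langle D_i^\dagger[D_i,F]\rangle$. The $O(\epsilon^2)$ term then contributes $O(\sqrt{\epsilon^2\mathcal K})=O(\epsilon)$, and
\begin{align}
\frac{d\langle F\rangle}{dT}=\av{\partial_T\vf\cdot\vm}+2\av{\vf\cdot(\nabla_\vm W\times\vm)}-Z+o(1),\qquad
Z=\mathrm{Im}\big[z_\mu(\partial_\mu\vf)+z_0(\vze)\big].
\label{eqn:eom}
\end{align}

(ii) \textit{Real part.} Let $\va(X)$ be real. The mixed symbols vanish, so $\mathrm{Re}\,z_\mu(\va)=(2\epsilon)^{-1}\langle\sum_i[M_i,J_i^\mu(\va)]\rangle+o(1)$. By Eq.~(\ref{eqn:jid}), $\sum_i\va(\epsilon x_i)[\pi_i,j_i^\mu]=\rho P[Y_\mu,\va(\epsilon x)]P$. The inner commutator has the matrix elements
\begin{align*}
[Y_\mu,\va(\epsilon x)]_{jk}=-\epsilon\,\partial_\nu\va(\epsilon x_j)\,(x_j-x_k)_\mu(x_j-x_k)_\nu P_{jk}+O\big(\epsilon^2\ee^{-c|x_j-x_k|}\big).
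\end{align*}
Its trace per cell against $P$ is $-2\epsilon G_{\mu\nu}\partial_\nu\va$ to leading order. Since $\rho G_{\mu\nu}/r=\delta_{\mu\nu}$, we obtain
\begin{align}
\mathrm{Re}\,z_\mu(\va)=-\av{\partial_\mu\va\cdot\vm}+o(1).
\label{eqn:rez}
\end{align}

(iii) \textit{Positivity.} The vectors $[D_i/\epsilon-\sum_\kappa J_i^\kappa(\val_\kappa)]\Phi$ have nonnegative squared norms. Summing these and using Eq.~(\ref{eqn:gram}) gives
\begin{align}
\mathcal K\ge\sum_\kappa\Big(\mathrm{Re}\,z_\kappa(\val_\kappa)-s_\kappa\av{\Theta_\vm(\val_\kappa)}\Big)-o(1).
\label{eqn:pos}
\end{align}
For $\gamma\in\{0,\pm1\}$, choose
\begin{align*}
\val_\mu=\tfrac12\partial_\mu\vn+\gamma(\vn\times\partial_\mu\vf-\ii\,\partial_\mu\vf),\qquad \val_0=-\ii\gamma\vze .
\end{align*}
By Eq.~(\ref{eqn:theta}), $\Theta_\vm(\val_\mu)\le|\frac12\partial_\mu\vn-\gamma\,\vd\times\partial_\mu\vf|^2$ and $\Theta_\vm(\val_0)=\gamma^2\Theta_\vm(\vze)\le4\gamma^2|\vd\times(\vz\times\vf)|^2$. Inserting these bounds and Eq.~(\ref{eqn:rez}) into Eq.~(\ref{eqn:pos}) gives
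\begin{align}
\mathcal K_{\rm rel}\ge\gamma\Big\{Z-\int(\partial_\mu\vn\times\partial_\mu\vf)\cdot\vn-\av{(2\,\partial_\mu\vn\times\partial_\mu\vf+\vn\times\nabla^2\vf)\cdot\vd}\Big\}-C\gamma^2\mathcal N-o(1).
\end{align}
The choice $\gamma=0$ proves the first claim. The choices $\gamma=\pm1$ bound the absolute value of the braces by $\mathcal K_{\rm rel}+C\mathcal N+o(1)$, which determines $Z$ to the required accuracy. The gradient terms of Eq.~(\ref{eqn:lem3}) now follow from Eq.~(\ref{eqn:eom}) and the identities
\begin{align*}
\int(\partial_\mu\vn\times\partial_\mu\vf)\cdot\vn=\int\vf\cdot(\nabla^2\vn\times\vn),\qquad
2\,\partial_\mu\vn\times\partial_\mu\vf+\vn\times\nabla^2\vf=\nabla^2(\vn\times\vf)+\vf\times\nabla^2\vn .
\end{align*}
The remaining terms follow by expanding $\vf\cdot(\nabla_\vm W\times\vm)$ to first order about $\vm=\vn$. The error is at most $C|\vd|^2$, which contributes at most $C\mathcal N+o(1)$ by Lemma 1. $\square$

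\medskip
We state the consequence in the original coordinates and for the physical state $\Psi$. The local density and pair amplitude, tested against a smooth periodic field $\vph(X)$, are contained in
\begin{align}
m_\epsilon(\vph,T)=\frac1{rN_c}\sum_i\vph(\epsilon x_i)\cdot\Big(\langle\Psi|\psi_i^\dagger\vt\psi_i|\Psi\rangle-(\rho_--\rho_+)\vz\Big).
\end{align}

\medskip\noindent\textbf{Theorem.} \textit{Assume uniformity and connectivity, and let $\Psi$ evolve under Eq.~(\ref{eqn:ham}) from a ground state in the field~(\ref{eqn:b0}). Let $\vn(X,T)$ be a smooth periodic field of unit vectors with $\vn(X,0)=\vn_0$, and let}
\begin{align}
\mathbf R=\partial_T\vn-\Big(-\frac1NG_{\mu\nu}\partial_\mu\partial_\nu\vn+\Lambda n_z\vz-2\vb\Big)\times\vn .
\label{eqn:LL}
\end{align}
\textit{Then, in the limit~(\ref{eqn:limit}),}
\begin{align}
\limsup_{\epsilon\to0}\;\sup_{L}\;\sup_{T\le T_*}\Big|m_\epsilon(\vph,T)-\int\vph\cdot\vn\Big|\le C\,\|\vph\|_{L^2}\sup_{T\le T_*}\|\mathbf R\|_{H^2}.
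\label{eqn:thm}
\end{align}
\textit{The constant depends only on the model, $T_*$, and bounds on $\vn$, $\vb$ and finitely many of their derivatives. In particular, the many-body dynamics converges to the solution of $\mathbf R=0$ for as long as that solution is smooth.}

\medskip\noindent\textit{Proof.} Take $\vf=\vB+\vn$, and define
\begin{align*}
\mathcal F=\langle\mathcal H\rangle-E[\vn]-\langle F\rangle+\int\vf\cdot\vn .
\end{align*}
Equation~(\ref{eqn:Heff}) gives $\langle\mathcal H\rangle\ge\mathcal K+\av W-o(1)$. Moreover, $W(\vm)-W(\vn)-\nabla W(\vn)\cdot\vd=\Lambda\delta_z^2/4\ge0$. An integration by parts then yields
\begin{align}
\mathcal F\ge\mathcal K_{\rm rel}+\mathcal N-o(1).
\label{eqn:coer}
\end{align}
At $T=0$, Eqs.~(\ref{eqn:pin}) and~(\ref{eqn:E0}) give $\mathcal N=o(1)$ and $\langle\mathcal H\rangle=W(\vn_0)+o(1)$. Since $\vf=(1-\eta)\vn_0$ at that time, $\mathcal F(0)=o(1)$.

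Next, $d\langle\mathcal H\rangle/dT=-\av{\partial_T\vb\cdot\vm}+o(1)$ and $dE/dT=\int(\vB\cdot\partial_T\vn-\partial_T\vb\cdot\vn)$. We combine these with Lemma 3. The terms without $\vd$ cancel, because $\vf\cdot(\vB\times\vn)=0$ and $\vf\cdot\partial_T\vn=\vB\cdot\partial_T\vn$. The coefficient of $-\vd$ is
\begin{align*}
\partial_T\vb+\partial_T\vf+2\mathcal L(\vn\times\vB)+2\,\vn\times\vB=(\mathcal L+1)\mathbf R .
\end{align*}
Using $|\va\cdot\vd|\le\frac12|\va|^2+\frac12|\vd|^2$ and Eq.~(\ref{eqn:coer}), we arrive at
\begin{align*}
\frac{d\mathcal F}{dT}\le C\mathcal F+\frac12\int|(\mathcal L+1)\mathbf R|^2+o(1).
\end{align*}
Gr\"onwall's inequality and Eq.~(\ref{eqn:coer}) give $\mathcal N\le C\sup_T\|\mathbf R\|_{H^2}^2+o(1)$.

Replacing $\Psi$ by $\Phi$ changes $m_\epsilon$ by $O(U)$, so $m_\epsilon(\vph,T)-\int\vph\cdot\vn=\av{\vph\cdot\vd}+o(1)$. By Lemma 1, the absolute value of this is at most $\frac\gamma2\int|\vph|^2+\mathcal N/\gamma+o(1)$ for every $\gamma>0$. Optimizing $\gamma$ after taking the limit proves Eq.~(\ref{eqn:thm}). $\square$

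\subsection{Collective excitations at zero temperature}
\label{sec:ce}

We now apply a weak potential, $\vb=\vb_0+\lambda v(X,T)\vz$, where $v$ has finitely many Fourier components in $X$ and vanishes at $T=0$. Linearizing Eq.~(\ref{eqn:LL}) about $\vn_0$ gives
\begin{align}
\partial_T\vn_1=\big[\widehat e\,\vn_1+(\Lambda n_{1z}-2v)\vz\big]\times\vn_0,\qquad \widehat e=-\frac1NG_{\mu\nu}\partial_\mu\partial_\nu+2\eta,
\end{align}
with $\vn_1(X,0)=0$. Eliminating the phase component $n_{1y}$ leaves a driven oscillator for the density,
\begin{align}
\partial_T^2n_{1z}+\widehat e\,\big[\widehat e+4\nu(1-\nu)\Lambda\big]n_{1z}=8\nu(1-\nu)\,\widehat e\,v .
\label{eqn:osc}
\end{align}
The unit field $\vn=(\vn_0+\lambda\vn_1)/|\vn_0+\lambda\vn_1|$ is smooth, with derivatives bounded uniformly for small $\lambda$, and its residual is $O(\lambda^2)$. The theorem therefore gives
\begin{align}
\limsup_{\epsilon\to0}\;\sup_L\;\sup_{T\le T_*}\Big|m_\epsilon(\phi\vz,T)-\int\phi\,(2\nu-1+\lambda n_{1z})\Big|\le C\lambda^2 .
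\end{align}
Thus Eq.~(\ref{eqn:osc}) is the exact linear response in our limit. No existence theorem for the nonlinear equation is needed here.

The density per cell changes by $r\lambda n_{1z}$ when the local chemical potential changes by $U\epsilon^2\lambda v$. Letting $\eta\to0$ and restoring the units, we find a density response with a single mode,
\begin{align}
\chi(\mathbf q,\omega)&=\frac{8r\nu(1-\nu)\,\varepsilon_{\mathbf q}}{\omega_{\mathbf q}^2-(\omega+\ii0^+)^2},&
\omega_{\mathbf q}^2&=\varepsilon_{\mathbf q}\big[\varepsilon_{\mathbf q}+4\nu(1-\nu)E_a\big],
\label{eqn:disp}\\
\varepsilon_{\mathbf q}&=\frac UN\sum_{\mu\nu}G_{\mu\nu}q_\mu q_\nu,&
E_a&=\frac{KU^2}r+\frac{4w^2}{\rho U}.
\label{eqn:Ea}
\end{align}
Here $E_a$ is the energy of the pseudospin anisotropy. The small-momentum limit of Eq.~(\ref{eqn:disp}) is Eq.~(\ref{eqn:main}). We next compare these expressions with three earlier works.

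\subsubsection{Iskin's work}

Take $N=2$ and $r=1$, with the positions of Eq.~(\ref{eqn:G}). In the notation of Ref.~\cite{iskin20}, the squared velocity is $Q_{\mu\nu}/(R+B^2/A)$. For $w\ll U\ll E_g$, the saddle point has the quasiparticle energy $E=U/4$ and the order parameter $\Delta_0^2=4\nu(1-\nu)E^2$. The coefficients reduce to $Q=G/(4E)$ and $R+B^2/A=1/(16E\Delta_0^2)$. Hence
\begin{align}
c_{\rm Gauss}^2=\nu(1-\nu)U^2G,\qquad \frac{c^2}{c_{\rm Gauss}^2}=2KU+\frac{16w^2}{U^2}\to0 .
\end{align}
The proportionality of $c^2$ to the quantum metric, proposed in that work, survives in the exact theory. The energy scale does not. The Gaussian pairing action omits the density channel, which cancels the inverse compressibility at first order in $U$.

\subsubsection{Herzog-Arbeitman, Khalaf, and Han's work}

For $E_a=0$, or for $\varepsilon_{\mathbf q}\gg E_a$, Eq.~(\ref{eqn:disp}) gives $\omega_{\mathbf q}=\varepsilon_{\mathbf q}$. This is the quadratic mode of the projected model, with inverse pair mass $2UG/N$~\cite{herzog22,herzog26}. Its spectral weight is proportional to $\nu(1-\nu)$, as in Ref.~\cite{herzog26}. The projected model therefore describes the mode above a crossover momentum, set by $\varepsilon_{\mathbf q}=4\nu(1-\nu)E_a$. Below it the mode is linear. The vanishing velocity found in Ref.~\cite{liu26} likewise belongs to the projected model.

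\subsubsection{Tovmasyan, Peotta, T\"orm\"a, and Huber's work}

The Creutz ladder with hopping $t_0$ and unit spacing has two flat bands, separated by $4t_0$. Here $\rho=1/2$, and $|P_{ij}|=1/4$ for the four neighbors of each site. Equations~(\ref{eqn:G}), (\ref{eqn:K}) and~(\ref{eqn:main}) give
\begin{align}
G=\frac14,\qquad K=\frac3{256\,t_0},\qquad c^2=\frac{3\,\nu(1-\nu)\,U^3}{512\,t_0}.
\end{align}
The positive $K$ is consistent with the finite, positive compressibility found for this ladder in Ref.~\cite{tovmasyan16}. Lemma 2 gives the second-order coefficient for every lattice in our class, and the theorem shows that it governs the real-time dynamics.

\section{Geometric interpretation}
\label{sec:gi}

Equation~(\ref{eqn:main}) has the hydrodynamic form $c^2_{\mu\nu}=4\mathcal D_{\mu\nu}/\chi_0$, where $\mathcal D$ is the phase stiffness and $\chi_0$ is the compressibility per cell. The geometry of the narrow bands enters both factors.

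\subsection{SF phase stiffness}

For a slowly varying pair phase $\theta$, the gradient term of $E[\vn]$ gives the energy $\frac12\sum_{\mu\nu}\mathcal D_{\mu\nu}\partial_\mu\theta\,\partial_\nu\theta$ per cell, with
\begin{align}
\mathcal D_{\mu\nu}=2\rho\,\nu(1-\nu)\,U G_{\mu\nu}.
\end{align}
This agrees with the exact stiffness of the projected model~\cite{herzog26}. We made no assumption about the relative phases of the sublattices, i.e., the Leggett fields. Their relaxation is accounted for by the choice of positions in Eq.~(\ref{eqn:G}). With any other choice, $\langle p_i|y_i^\mu\rangle$ would not vanish and Eq.~(\ref{eqn:rez}) would fail. The group velocity of the narrow bands does not enter $\mathcal D$ at this order.

\subsection{Compressibility}

The static limit of Eq.~(\ref{eqn:disp}) gives $\chi_0=2r/E_a$. In the remote-band part of $E_a$, each pair of sites is weighted by
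\begin{align}
\rho^2-|P_{ij}|^2=\rho^2\left(1-\frac{|\langle p_i|p_j\rangle|^2}{\langle p_i|p_i\rangle\langle p_j|p_j\rangle}\right).
\end{align}
The bracket is the squared quantum distance between the projected orbitals of the two sites. Thus the stiffness measures distances between Bloch states, while the inverse compressibility measures distances between projected sites.

This form shows that $K$ is strictly positive. Suppose that $K=0$. Since $h_0=-\partial_s(g^+-g^-)|_{s=0}$, the matrix $h_0$ could then only connect sites whose vectors $p_i$ are parallel. Such sites form finite clusters, because $\sum_j|P_{ij}|^2=\rho$. The spectral projector $P$ of $h_0$ would be block diagonal in these clusters, which contradicts connectivity. Every flat band in our class therefore has a nonzero sound velocity of order $U^{3/2}$.

The term $-|P_{ij}|^2$ in Eq.~(\ref{eqn:K}) is a correlation effect. In mean-field theory with the Hartree shift included, the remote bands respond to the pairing field $\Delta_0=U\rho\sqrt{\nu(1-\nu)}$ with the energy $-\Delta_0^2\,\mathrm{tr}'[(Q_++Q_-)/(2|h_0|)]$ per cell. This reproduces Eq.~(\ref{eqn:K}) without that term. The mean-field inverse compressibility is thus too large by a factor that persists as $U\to0$, and equals $8/3$ for the Creutz ladder.

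The dispersion enters $E_a$ only through the variance $w^2$ of the band energies. It dominates when $KU^3/N\ll w^2\ll U^2$, where
\begin{align}
c^2_{\mu\nu}=\frac{16}r\,\nu(1-\nu)\,w^2G_{\mu\nu}.
\end{align}
In this window the velocity is independent of the interaction, and its ratio to the bandwidth measures the minimal quantum metric.

\section{Conclusions}
\label{sec:conc}

We derived the long-wavelength dynamics of the unprojected attractive Hubbard model with isolated narrow bands, for any dimension, number of sublattices and partial filling. The density response has a single mode, Eq.~(\ref{eqn:disp}), which is linear at small momenta and joins the quadratic mode of the projected model at larger ones. Its squared velocity is the minimal quantum metric times the sum of a bandwidth term and a remote-band term. For $w\ll U\ll E_g$, this replaces both the Gaussian velocity of order $U$ and the vanishing velocity of the projected model.

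The result is asymptotic, with the limits taken in the order stated in Sec.~\ref{sec:intro}. Lemma 1 uses compactness and gives no rate of convergence, so we obtain no estimate of the linewidth at fixed $U$. The uniformity assumption also excludes the Lieb lattice, whose flat band has no weight on one sublattice, and the gap assumption excludes band touchings. These cases and the regime $w\sim U$ are not covered by the present proof.

\end{document}
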